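\documentclass[english, 11pt, letterpaper]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[textwidth=470pt, textheight=610pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\dt}{\,\mathrm d t}

\title{Short Proofs for Non-clairvoyant Scheduling\\ of Precedence-Constrained Jobs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider non-clairvoyant scheduling of precedence-constrained jobs with the total weighted completion time objective. Jäger and Warode showed that a weighted round-robin rule is $2$-competitive on a single machine and that a flow-based rule is $3$-competitive on identical parallel machines. We give short direct proofs of both theorems. Each proof bounds the unfinished weight at a single moment by the rates that the algorithm gives to the prefixes of an optimal completion order, and then integrates over time. No induction, auxiliary instance, flow decomposition, or parametric cut is needed. With a few more lines the argument yields the ratio $3-2/m$ on $m \ge 2$ machines and handles release dates. We also show that no deterministic algorithm has a ratio below $3$ that is independent of $m$.
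\end{abstract}

\section{Introduction}

A non-clairvoyant scheduler learns the processing time of a job only when the job ends. We study how well such a scheduler can minimize the total weighted completion time when it knows the weights and the precedence constraints and may preempt jobs. In the $3$-field notation, the problems are $1 \mid \text{prec}, \text{pmtn} \mid \sum w_j C_j$ and $\mathrm P \mid \text{prec}, \text{pmtn} \mid \sum w_j C_j$.

For independent jobs, the best possible competitive ratio is $2$ in both machine environments~\cite{MPT94,KC03,BBEM12}. For general precedence constraints, Garg, Gupta, Kumar, and Singla~\cite{GGKS19} obtained the ratio $10$ by dual fitting, and Jäger~\cite{Jaeg21} lowered it to $8$. Lassota, Lindermayr, Megow, and Schlöter~\cite{LLMS23} proved the ratios $4$ and $6$ for out-forests on one and on several machines, respectively. Jäger and Warode~\cite{JW24} then reached $2$ and $3$ for all precedence graphs. Their proofs are inductions over the number of jobs in the style of~\cite{DGBL00,BBEM12}. They cut the schedule at its first completion time, form a residual instance, and contract an optimal schedule to a feasible schedule for this instance. On parallel machines they also use an instance with one fast machine, a second minimum cut at a breakpoint of a parametric flow problem, and a path decomposition.

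We prove the same two theorems, for the same algorithms, without these steps. Number the jobs in the order in which an optimal schedule completes them. Every prefix of this order contains the predecessors of its jobs. Hence, when a waiting job passes its weight to a predecessor, no prefix loses weight. On a single machine, this observation and the expansion of a square make up the whole proof. On parallel machines, a job may be unable to spend all of its weight. A single augmenting path shows that this happens only while its critical chain is processed at full speed. Table~\ref{tab} compares the two analyses.

\begin{table}[h]
\caption{Main ingredients of the old and the new analysis}
\label{tab}
\centering\small
\begin{tabular}{lll}
\toprule
& old~\cite{JW24} & new \\\midrule
comparison with the optimum & induction, residual instances, & one fixed order, \\
& contracted optimal schedules & one integral \\\midrule
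capacity of $m$ machines & instance with a fast machine & volume of a prefix \\\midrule
precedences in the flow & path decomposition & flow conservation \\\midrule
unspent weight & breakpoint, second minimum cut & augment once and rescale \\\bottomrule
\end{tabular}
\end{table}

Several ingredients are due to others. The closest in method is the work of Jäger, Lindermayr, and Zondervan~\cite{JLZ26} on polytope scheduling, a model without precedence constraints. Simplifying a framework of Jäger, Lindermayr, and Megow~\cite{JLM24}, they also integrate a bound on the unfinished weight over time. They compare this weight with the optimum of an instance whose processing times are the current rates, and they show that the optimum is concave in the processing times. For independent jobs on one machine, our calculation is theirs with one order fixed in advance. The idea of letting waiting jobs buy rate, and of charging a chain when they cannot spend their weight, comes from~\cite{GGKS19} and is used in~\cite{JW24}. The chain itself is Graham's~\cite{Gra66}. Inequalities~\eqref{volume} and~\eqref{square} below are standard; see~\cite{Que93,HSSW97}. Our contribution is the direct route from the two algorithms to these elementary bounds.

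\paragraph{Further related results.}
With known processing times, Hall, Schulz, Shmoys, and Wein~\cite{HSSW97} gave LP-based approximation algorithms with ratios $2$ and $3$ for the two problems. Li~\cite{Li20} achieved the ratio $1+\sqrt2$ for unit jobs on parallel machines. On one machine, no polynomial-time algorithm has a constant ratio below $2$ if a variant of the Unique Games Conjecture holds~\cite{BK09}.

\paragraph{Structure of the paper.}
Section~\ref{prelim} fixes the notation and the order of the jobs. Sections~\ref{single} and~\ref{parallel} prove the two theorems. Section~\ref{further} contains refinements and the lower bound, none of which is needed for the main proofs.

\section{Preliminaries and Notation} \label{prelim}

There are $m$ identical machines and a set $N$ of $n$ jobs with processing times $p_j \ge 0$ and weights $w_j \ge 0$. The precedence constraints are the arcs of an acyclic digraph $(N,A)$. We write $S(i)$ for the set of jobs reachable from $i$, including $i$. A job is \emph{available} if it is unfinished and all its predecessors are finished. At each time $t$, a schedule processes the jobs at rates $R^t_j \in [0,1]$ of sum at most $m$, and only available jobs have positive rate. A job is finished once its predecessors are finished and it has received $p_j$ units of processing. For a vector $y$ and a set $J$ of jobs, let $y(J) \coloneqq \sum_{j \in J} y_j$.

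The rates $R^t_j$ and the completion times $C_j$ always refer to the algorithm under study. Let $U_t$ be its set of unfinished jobs and $F_t$ its set of available jobs at time $t$. Its cost is
\[ \alg \coloneqq \sum_{j \in N} w_j C_j = \int_0^\infty w(U_t) \dt . \]
Both algorithms compute rates at time $0$ and after each completion, and keep them constant in between. Once $w(U_t) = 0$, the remaining jobs may be processed in any feasible way.

Fix an optimal schedule, with completion times $C_j^*$ and cost $\opt$. For the analysis only, number the jobs $1,\dots,n$ so that $C_1^* \le \dots \le C_n^*$, breaking ties so that predecessors come first. Then
\[ \text{the prefix } [j] \coloneqq \{1,\dots,j\} \text{ contains all predecessors of its jobs.} \]
The optimal schedule finishes all of $[j]$ by time $C_j^*$, so
\begin{equation} \label{volume}
\int_0^\infty R^t([j]) \dt \;\le\; p([j]) \;\le\; m\, C_j^* .
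\end{equation}
Moreover, every vector $y \in \mathbb R^N$ satisfies
\begin{equation} \label{square}
y(N)^2 \;\le\; y(N)^2 + \sum_{j \in N} y_j^2 \;=\; 2 \sum_{j \in N} y_j \, y([j]) .
\end{equation}

\section{Non-clairvoyant Scheduling on a Single Machine} \label{single}

Let $m = 1$. Algorithm~\ref{alg1} is the weighted round-robin rule of~\cite{JW24}. There the assignment in its first line is found by a graph search, but we allow any choice.

\begin{algorithm}[h]
\caption{Rates at time $t$ for one machine~\cite{JW24}}
\label{alg1}
\begin{algorithmic}
\State Assign every job $k \in U_t$ to one job $i \in F_t$ with $k \in S(i)$.
\State For $i \in F_t$, let $R_i^t$ be the total weight assigned to $i$, divided by $w(U_t)$.
\end{algorithmic}
\end{algorithm}

\begin{example}
Take three jobs of weight $1$ with $p = (2,1,3)$ and the single arc $(1,2)$. At first job~$2$ is assigned to job~$1$, so the rates are $(\frac23, 0, \frac13)$. The three prefixes hold the shares $\frac13, \frac23, 1$ of the weight and receive the rates $\frac23, \frac23, 1$. The jobs end at times $3$, $5$, and $6$, so $\alg = 14$, while $\opt = 11$.
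\end{example}

\begin{theorem}[{\cite[Theorem~3.1]{JW24}}] \label{thm1}
Algorithm~\ref{alg1} is $2$-competitive for the total weighted completion time.
\end{theorem}

\begin{proof}
Consider a time $t$ with $w(U_t) > 0$. Every unfinished job in $[j]$ is assigned to itself or to a predecessor, and thus to a job in $[j]$. Hence $R^t([j]) \ge w([j] \cap U_t)/w(U_t)$. Applying \eqref{square} to the weights of the unfinished jobs gives
\begin{equation} \label{point1}
w(U_t) \;\le\; 2 \sum_{j \in U_t} w_j \, \frac{w([j] \cap U_t)}{w(U_t)} \;\le\; 2 \sum_{j \in N} w_j \, R^t([j]) .
\end{equation}
Integrating over $t$ and using \eqref{volume} yields $\alg \le 2 \sum_j w_j C_j^* = 2\,\opt$.
\end{proof}

\section{Non-clairvoyant Scheduling on Identical Parallel Machines} \label{parallel}

On several machines, no job can use more than rate $1$, so it matters which predecessor receives the weight of a waiting job. The rule of~\cite{JW24} decides this by a flow. Given a \emph{price} $\pi > 0$, the network $D_t(\pi)$ consists of a source $\mathrm B$, a sink $\mathrm Z$, the jobs in $U_t$, and the following arcs:
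\begin{itemize}
\item an arc $(\mathrm B,i)$ of capacity $1$ for each $i \in F_t$,
\item the precedence arcs between jobs in $U_t$, with infinite capacity,
\item an arc $(j,\mathrm Z)$ of capacity $w_j/\pi$ for each $j \in U_t$.
\end{itemize}
One may think of job $j$ as buying flow at price $\pi$ from the budget $w_j$. Algorithm~\ref{alg2} picks the highest price at which $m$ units can be sold.

\begin{algorithm}[h]
\caption{Rates at time $t$ for $m$ machines~\cite{JW24}}
\label{alg2}
\begin{algorithmic}
\If{$|F_t| \le m$}
\State give rate $1$ to every available job;
\Else
\State let $\pi_t$ be the largest $\pi$ for which $D_t(\pi)$ has a $\mathrm B$-$\mathrm Z$-flow of value $m$;
\State take any such flow $x^t$ in $D_t(\pi_t)$, and put $R_i^t \gets x^t_{(\mathrm B,i)}$ for $i \in F_t$.
\EndIf
\end{algorithmic}
\end{algorithm}

In~\cite{JW24}, an extra arc of capacity $m$ feeds $\mathrm B$, and $\pi_t$ is the largest price at which this arc is a minimum cut. By the max-flow min-cut theorem, that is the same rule.

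The price $\pi_t$ exists if at least $m$ available jobs $i$ have $w(S(i)) > 0$. Indeed, all small prices then admit a flow of value $m$, no price above $w(U_t)/m$ does, and the property is preserved under limits. Zero weights can leave fewer than $m$ such jobs, and then no price works. In that case we give these jobs rate $1$ and count this as the first branch.

\begin{example}
Let $m = 2$. Jobs $1,2,3$ are available and have weight $1$, and job $4$ has weight $3$ and waits for job~$1$. Then $\pi_t = 2$, and the available jobs get the rates $1, \frac12, \frac12$. Jobs $2$ and $3$ spend their whole budgets. Jobs $1$ and $4$ together spend only half of theirs, because job~$1$ already runs at full speed.
\end{example}

\begin{theorem}[{\cite[Theorem~4.1]{JW24}}] \label{thm2}
Algorithm~\ref{alg2} is $3$-competitive for the total weighted completion time.
\end{theorem}

For the proof, let $b^t_j \coloneqq \pi_t \, x^t_{(j,\mathrm Z)} \in [0,w_j]$ be the amount that job $j$ \emph{spends} at time $t$. Finished jobs spend nothing, and in the first branch no job spends anything.

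Define the \emph{critical chain} $K_j$ backwards from $j$: as long as the current job has a predecessor, move to a direct predecessor that the algorithm finishes last. Thus, while $j$ is unfinished, the first unfinished job of $K_j$ is available. Since the optimal schedule processes the jobs of $K_j$ one after another,
\begin{equation} \label{chain}
\int_0^\infty R^t(K_j) \dt \;\le\; p(K_j) \;\le\; C_j^* .
\end{equation}
We charge spent weight to prefixes and unspent weight to chains.

\begin{lemma} \label{lem}
At every time $t$,
\begin{enumerate}
\item[(i)] $b^t(N) \le \frac2m \sum_{j \in U_t} b^t_j \, R^t([j])$, and
\item[(ii)] $R^t(K_j) \ge 1$ for every $j \in U_t$ with $b^t_j < w_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first branch, both sides of (i) vanish, and in (ii) the first unfinished job of $K_j$ has rate~$1$. So consider the second branch.

(i) No precedence arc enters $[j]$. Hence all flow that leaves $[j]$ for $\mathrm Z$ has entered $[j]$ directly from $\mathrm B$, which gives $b^t([j]) \le \pi_t R^t([j])$. The flow has value $m$, so $b^t(N) = \pi_t m$. By \eqref{square},
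\[ \pi_t m \; b^t(N) \;=\; b^t(N)^2 \;\le\; 2 \sum_{j \in U_t} b^t_j \, b^t([j]) \;\le\; 2 \pi_t \sum_{j \in U_t} b^t_j \, R^t([j]) . \]

(ii) Let $i$ be the first unfinished job of $K_j$, and suppose that $R^t_i < 1$. Then no arc is saturated on the path that goes from $\mathrm B$ to $i$, along $K_j$ to $j$, and on to $\mathrm Z$. Send some $\varepsilon > 0$ more along this path, and multiply the whole flow by $\frac{m}{m+\varepsilon}$. The result has value $m$ and is feasible at the price $\frac{m+\varepsilon}{m} \pi_t$. This contradicts the maximality of $\pi_t$.
\end{proof}

Write $w(U_t) = b^t(N) + \sum_{j \in U_t} (w_j - b^t_j)$ and apply one part of the lemma to each term. This gives
\begin{equation} \label{point2}
w(U_t) \;\le\; \sum_{j \in U_t} \Bigl( b^t_j \cdot \tfrac2m R^t([j]) + (w_j - b^t_j) \cdot R^t(K_j) \Bigr) .
\end{equation}
Both $b^t_j$ and $w_j - b^t_j$ are at most $w_j$. Integrating over $t$ and using \eqref{volume} and \eqref{chain}, we get
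\[ \alg \;\le\; \sum_{j \in N} w_j \, (2 C_j^* + C_j^*) \;=\; 3\,\opt , \]
which proves Theorem~\ref{thm2}. \qed

\section{Refinements and Consequences} \label{further}

To our knowledge, the two corollaries and the theorem in this section are new.

\paragraph{Dependence on the number of machines.}
The last step above bounds both the spent and the unspent weight by $w_j$, which is slightly wasteful.

\begin{corollary} \label{cor}
For $m \ge 2$, Algorithm~\ref{alg2} is $(3 - \frac2m)$-competitive.
\end{corollary}

\begin{proof}
Since $K_j \subseteq [j]$, we have $R^t(K_j) \le \frac2m R^t([j]) + (1-\frac2m) R^t(K_j)$. So the summand of $j$ in \eqref{point2} is at most $w_j \bigl( \frac2m R^t([j]) + (1-\frac2m) R^t(K_j) \bigr)$. Integrate as before.
\end{proof}

On two machines the ratio is therefore $2$, which is best possible even for independent jobs~\cite{MPT94}.

\paragraph{Release dates.}
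In the model of~\cite{GGKS19}, job $j$ is revealed at its release date $r_j$, and its predecessors are released no later. We apply the algorithms to the jobs released so far and recompute the rates at release dates as well. The best earlier ratio that we know of is $8$~\cite{Jaeg21}. As in~\cite{JLM24,JLZ26} for independent jobs, release dates add $1$ to our ratios.

\begin{corollary}
With release dates, Algorithm~\ref{alg1} is $3$-competitive on one machine, and Algorithm~\ref{alg2} is $(4-\frac2m)$-competitive on $m \ge 2$ machines.
\end{corollary}

\begin{proof}
Let $U_t$ now consist of the released unfinished jobs. All predecessors of a job in $U_t$ are released, so the proofs of \eqref{point1} and \eqref{point2} are unchanged. The bounds \eqref{volume} and \eqref{chain} also remain valid. Finally, $\alg = \sum_j w_j r_j + \int_0^\infty w(U_t) \dt$ and $\sum_j w_j r_j \le \opt$.
\end{proof}

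\paragraph{Clairvoyant approximation algorithms.}
If the processing times are known, the conversions of~\cite{JW24} turn the above schedules into ordinary ones. On one machine, the jobs are run without preemption in the order in which the simulated schedule completes them. On parallel machines, McNaughton's rule~\cite{McN59} is applied between consecutive completion times. No completion time increases, so the guarantees carry over, including that of Corollary~\ref{cor}. We do not revisit the running times.

\paragraph{A matching lower bound.}
The constant in Theorem~\ref{thm2} cannot be improved. The construction combines the adversary of~\cite{MPT94}, which fixes the processing times after watching the algorithm, with Graham's long job that is started last~\cite{Gra66}.

\begin{theorem}
For every integer $q \ge 2$, every deterministic non-clairvoyant algorithm on $m = q^2$ machines has competitive ratio at least $3(q-1)/(q+7)$.
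\end{theorem}

\begin{proof}
Take $q$ groups of jobs. Each group has $M = q^3+1$ independent jobs of weight $0$, all of which precede one final job of weight $1$ and length $0$. Run the algorithm until time $1$ with all jobs of weight~$0$ having length $1/q$. Number the groups by non-decreasing amount of processing received, so that groups $1,\dots,g$ together have received at most $gm/q = gq$.

Since $M/q > m$, every group $g$ still has an unfinished job of weight $0$. Choose one, call it \emph{long}, and change its remaining length to $g/q$. Change the remaining length of every other unfinished job of weight $0$ to $1/(qM)$. The algorithm behaves identically on the new instance until time $1$. So it finishes group $g$ no earlier than $1 + g/q$, and $\alg \ge 3q/2$.

Offline, give each long job its own machine. The long job of group $g$ then ends by time $(g+1)/q$. List-schedule the other jobs of weight $0$, group by group, on the remaining $q(q-1)$ machines. Each of them has length at most $2/q$, and those in groups $1,\dots,g$ have total length at most $gq+1$. Hence group $g$ is finished by time $(g+3)/(q-1)$. Summing over $g$ gives $\opt \le q(q+7)/(2(q-1))$.
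\end{proof}

\section{Conclusion}

Both guarantees follow from an inequality that holds at each moment. The optimal schedule enters only through the volumes of its prefixes and the lengths of chains. Together with the lower bound, Theorem~\ref{thm2} shows that $3$ is the best deterministic competitive ratio that holds for all $m$. For deterministic algorithms, this answers a question raised in~\cite{JW24}. For one and two machines the best ratio is $2$. We do not know whether $3-2/m$ is optimal for any fixed $m \ge 3$, or whether randomization helps.

\end{document}
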